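# Which long-range interactions can be obtained from U(1) gauge fields via dimensional mismatch?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the current-current interactions that finitely many massless flavors and U(1) gauge fields, living in $d+1$ or $d+2$ dimensions, can generate between fermions in $d+1$ dimensions. They are exactly the kernels that are rational in $\sqrt{-\partial^2}$, have a positive Källén–Lehmann measure, and obey one selection rule at large mass. A single higher-dimensional gauge field is always enough. It follows that every finite expansion in half-integer powers of the Laplacian allowed by unitarity comes from a local theory, and we characterize these expansions explicitly. This answers a question of Pinto Barros, Dalmonte and Trombettoni. Finally, we find the exact optimum for approximating a power law $|p|^{-\gamma}$, $0<\gamma<2$, with a given number of flavors. For non-integer $\gamma$, a relative accuracy $\epsilon$ over a range $R$ of scales requires asymptotically $\ln R\,\ln(1/\epsilon)/2\pi^2$ flavors, half as many as without the extra dimension.

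## I. Introduction

Trapped ions, Rydberg atoms and dipolar gases give access to quantum systems with long-range (LR) interactions [1], and similar platforms can simulate dynamical gauge fields [2]. The two subjects meet when charges are confined to fewer dimensions than the gauge field they feel. Integrating out the field then leaves a non-local interaction, as in Pseudo QED [3].

Pinto Barros, Dalmonte and Trombettoni [4] turned this observation into a method for constructing LR models. They coupled several fermionic flavors in $1+1$ dimensions to gauge fields in $2+1$ dimensions and integrated out all fields but one flavor. The resulting interaction is a series in $s=\sqrt{-\partial^2}$, whose coefficients are partly tunable but alternate in sign. They asked which non-local interactions such local theories can produce, and whether the constraints on the coefficients come from the mechanism or from unitarity. They also asked whether the expansions exist in higher dimensions. On the basis of Ref. [5], they expected general powers of $s$ to be out of reach.

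Later work reached fractional powers by leaving this setting. Non-local QED takes the fractional kernel as an input [6]. The non-local Schwinger model of Ref. [7], the closest later work, obtains it from one Maxwell field in a non-integer number of dimensions. Extension techniques use a medium that varies along the extra dimension [8–10]. Generalized Schwinger models with no extra dimension were studied in Ref. [11]. To our knowledge, the range of the mechanism of Ref. [4], with finitely many fields in flat space of integer dimension, has not been determined.

Here we determine it for gauge fields with at most one extra dimension, and for fermions in any dimension $d$. There are three results.

1. We give necessary and sufficient conditions for a kernel to be realized, with an explicit construction that uses one higher-dimensional gauge field.
2. We show that a finite list of expansion coefficients is realized if and only if unitarity allows it. For the expansions of Ref. [4], only the sign of the first non-analytic term is forced.
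3. We find the best approximation to a power law among all models with $N$ auxiliary flavors, however many gauge fields they contain.

Several tools are borrowed. Positive-real functions come from network theory [12], and our construction adapts Darlington's synthesis with one resistor [13]. Related realization problems for damped oscillators are treated in Refs. [14,15]. The unitarity conditions on the coefficients are an instance of the boundary Carathéodory–Fejér problem [16]. The rational approximation of power laws is classical [17,18], and our lower bound uses the idea of counting zeros through the signature of a Loewner matrix [19]. The new points are the selection rule and its sufficiency, the realization of all unitary expansions, and the optimality over the whole class of gauge theories.

The paper is organized as follows. Section II defines the models and reduces them to a finite-dimensional problem. Section III classifies the kernels and their expansions. Section IV treats arbitrary exponents, Section V comments on implementations, and Section VI concludes. Two technical derivations are given in the Appendices.

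## II. Dimensional reduction

We work in Euclidean time and begin with $d=1$. The fermion $\psi_0$ whose interaction we want to design has an arbitrary Lagrangian $\mathcal L_0$ and a conserved current $j^0_\mu$. We add $N$ massless Dirac flavors $\psi_a$ and finitely many non-compact gauge fields $A^b_\mu$:

$$
\mathcal L=\mathcal L_0-\sum_{a=1}^N\bar\psi_a\gamma_\mu\partial_\mu\psi_a+\frac12\sum_{a,a'=0}^N g_{aa'}j^a_\mu j^{a'}_\mu-i\sum_{a,b}e_{ab}\,j^a_\mu A^b_\mu+\frac14\sum_b (F^b_{\mu\nu})^2 .\tag{1}
$$

The charges $e_{ab}$ and the symmetric Thirring matrix $g_{aa'}$ are real. A gauge field is a *brane field* if it lives in $d+1$ dimensions with the fermions, and a *bulk field* if it lives in $d+2$ dimensions. Between conserved currents of momentum $p$, their propagators are $1/s^2$ and $\int\frac{dk}{2\pi}(s^2+k^2)^{-1}=1/2s$ respectively, where $s=|p|$.

Bosonization [20] sets $j^a_\mu=\varepsilon_{\mu\nu}\partial_\nu\phi_a/\sqrt\pi$ and turns the kinetic term of $\psi_a$ into $\frac\pi2(j^a_\mu)^2$. Integrating out the gauge fields gives $\mathcal L_0+\frac12\sum j^a_\mu\mathcal K_{aa'}j^{a'}_\mu$, with

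$$
\mathcal K(s)=\kappa+\frac{\Gamma}{s}+\frac{S}{s^2},\qquad \Gamma=\frac12\sum_{b\,\rm bulk}e_be_b^T,\qquad S=\sum_{b\,\rm brane}e_be_b^T .\tag{2}
$$

Here $\kappa_{aa'}=g_{aa'}+\pi\,{\rm diag}(0,1,\dots,1)_{aa'}$ and $e_b=(e_{0b},\dots,e_{Nb})^T$. We assume that the block of $\kappa$ with $a,a'\ge1$ is positive definite, which is the stability condition for the auxiliary bosons. The integral over these bosons is Gaussian, and gives exactly

$$
\mathcal L_{\rm eff}=\mathcal L_0+\frac12\,j^0_\mu V(s)\,j^0_\mu,\qquad V(s)=\min_{x\in\mathbb R^{N+1},\ x_0=1}x^T\mathcal K(s)\,x .\tag{3}
$$

We call $V$ the kernel of the model. If $\psi_0$ is also massless and is bosonized, its kinetic term is $\frac12\phi_0\,s^2(1+V/\pi)\,\phi_0$. Thus $V$ controls both of the expansions considered in Ref. [4].

Completing the square, we write $x^T\kappa x=g+|y|^2$, where $y\in\mathbb R^N$ is an invertible affine function of $(x_1,\dots,x_N)$. Then

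$$
V(s)=g+\min_{y}\left[|y|^2+\frac{|\alpha+Py|^2}{s^2}+\frac{|\beta+Qy|^2}{s}\right].\tag{4}
$$

The real vector $\alpha$ and the matrix $P$ have one row per brane field, while $\beta$ and $Q$ have one row per bulk field. The constant $g=V(\infty)$ is a contact term. Conversely, any such data come from Eq. (1) with $g_{00}=g$ as the only Thirring coupling.

This last remark extends the construction to every $d$. Replace each auxiliary flavor by the phase $\theta_a$ of a Higgs field of frozen modulus, without vortices, with Lagrangian $\frac1{2\pi}(\partial_\mu\theta_a-\sum_be_{ab}A^b_\mu)^2$. A Hubbard–Stratonovich transformation rewrites it as $\frac\pi2(j^a_\mu)^2+ij^a_\mu(\partial_\mu\theta_a-\sum_be_{ab}A^b_\mu)$. The integral over $\theta_a$ makes $j^a_\mu$ conserved, and we are back at Eqs. (2)–(4). Everything below therefore holds for all $d\ge1$, with "flavor" meaning such a phase field when $d>1$.

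We call a kernel *unitary* if it has the Källén–Lehmann form

$$
V(s)=g+\int_{[0,\infty)}\frac{d\mu(m)}{s^2+m^2},\qquad g\in\mathbb R,\quad \mu\ge0,\quad\int\frac{d\mu}{1+m^2}<\infty .\tag{5}
$$

It then describes a contact term and the exchange of vector particles of positive norm. By the Herglotz–Cauer representation [21], Eq. (5) holds if and only if $V(+\infty)=g$ and

$$Z(s)=s\,[V(s)-g]$$

is *positive real*. This means that $Z$ is real for $s>0$, and is analytic with ${\rm Re}\,Z\ge0$ for ${\rm Re}\,s>0$. If $Z$ is rational, its poles on the imaginary axis give the atoms of $\mu$. The rest of $\mu$ is $\frac2\pi\rho(m)\,dm$, with spectral density $\rho(m)={\rm Re}\,Z(im)$.

## III. $d+1\to d$ dimensional reduction: construction of the interaction kernels

The goal of the first two subsections is to establish the following statement.

**Result 1.** *A function $V$ is the kernel of a model of Section II if and only if*

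*(i) $V$ is a rational function of $s$;*

*(ii) $V$ is unitary;*

*(iii) either $\rho\equiv0$, or $m^{4l}\rho(m)$ has a finite positive limit as $m\to\infty$ for some integer $l\ge0$.*

*One bulk field always suffices, with $N$ at most the number of non-zero complex poles of $V$, counted with multiplicity. If the bulk field may also have a Maxwell term localized on the brane, the kernels are exactly those satisfying (i) and (ii).*

### A. Arbitrary number of gauge fields and flavors

Let $\xi=\binom{\alpha}{\beta}$ and $E=\binom{P}{Q}$. Carrying out the minimization in Eq. (4), we find

$$
V(s)=g+\xi^T\left[\begin{pmatrix}s^2&0\\0&s\end{pmatrix}+EE^T\right]^{-1}\xi ,\tag{6}
$$

where the diagonal blocks are multiples of the identity. This proves (i).

Next, $Z=\xi^TY^{-1}\xi$ with $Y={\rm diag}(s,1)+EE^T/s$. The Hermitian part of $Y$ is positive definite for ${\rm Re}\,s>0$. Hence $Y$ is invertible there, and ${\rm Re}\,Z=\frac12(Y^{-1}\xi)^\dagger(Y+Y^\dagger)(Y^{-1}\xi)\ge0$. This proves (ii).

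To obtain (iii), set $z=s^2$ and invert Eq. (6) by blocks:

$$
V=g+\mathcal A+\mathcal B^T(s+\mathcal C)^{-1}\mathcal B,\tag{7}
$$

$$
\mathcal A=\alpha^T(z+PP^T)^{-1}\alpha,\qquad \mathcal B=\beta-QP^T(z+PP^T)^{-1}\alpha,\qquad \mathcal C=z\,Q(z+P^TP)^{-1}Q^T .
$$

These three functions are rational in $z$ and bounded at infinity. Since they are even in $s$,

$$
\rho(m)=\tfrac12[Z(im)+Z(-im)]=m^2\,\mathcal B^T(m^2+\mathcal C^2)^{-1}\mathcal B\,\Big|_{z=-m^2}=|\mathcal B(-m^2)|^2\,[1+o(1)].
$$

The vector $\mathcal B$ either vanishes identically or behaves as $z^{-l}$ times a non-zero vector, and (iii) follows.

Condition (iii) is independent of unitarity. For example, $V=1/(s^2+s)$ is unitary, with $\rho=1/(1+m^2)$, but no model of the form (1) produces it.

Equation (6) also explains the signs found in Ref. [4], whose expansions use only bulk fields. In that case diagonalizing $QQ^T$ gives $V=g+\sum_i w_i/(s+\tau_i)$ with $w_i,\tau_i\ge0$, and the coefficients of the positive powers of $s$ must alternate.

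### B. One bulk gauge field

Take $N$ flavors, each with its own brane field and all coupled to a single bulk field. Add one brane field that couples only to $\psi_0$. In Eq. (4), $P$ is ${\rm diag}(m_1,\dots,m_N)$ with an extra row of zeros, and $Q=(q_1,\dots,q_N)$. For $d=1$, these are $N$ Schwinger models with photon masses $m_k$. Equation (7) holds with the scalar functions

$$
\mathcal A=\frac{\alpha_0^2}{z}+\sum_k\frac{\alpha_k^2}{z+m_k^2},\qquad
\mathcal B=\beta-\sum_k\frac{\alpha_kq_km_k}{z+m_k^2},\qquad
\mathcal C=\sum_k\frac{q_k^2\,z}{z+m_k^2}.\tag{8}
$$

We now show that every $V$ obeying (i)–(iii) has this form.

**Atoms.** An atom of $\mu$ at $m=0$ is reproduced by $\alpha_0$. Each atom at $m>0$ is reproduced by one flavor with $q_k=0$. After subtracting the atoms we are left with a positive-real function $Z_0=f_0/v_0$. Here $v_0$ is monic of degree $\delta$, all its zeros lie in ${\rm Re}\,s<0$, and $\deg f_0\le\delta$. If $\rho\equiv0$, then $Z_0=0$ and we are done.

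**Factorization.** Otherwise, consider the even polynomial

$$\Pi_0(s)=\tfrac12\,[f_0(s)v_0(-s)+f_0(-s)v_0(s)].$$

It satisfies $\Pi_0(im)=\rho(m)|v_0(im)|^2\ge0$, and by (iii) it has degree $2\delta-4l$. Its imaginary zeros have even multiplicity, and its other zeros come in opposite pairs. Therefore

$$\Pi_0(s)=w(s)w(-s)\,\chi(s)\chi(-s),$$

where $w$ and $\chi$ are real polynomials, $w$ has zeros only on the imaginary axis, and $\chi$ is monic with zeros only in ${\rm Re}\,s<0$.

Following Darlington [13], we multiply numerator and denominator by $\chi$. Define

$$f=f_0\chi,\qquad v=v_0\chi,\qquad L=\deg v\le2\delta,\qquad T(s)=w(s)\chi(s)\chi(-s).$$

The polynomial $w$ is even or odd, and hence so is $T$. Since $\deg T=L-2l$, both have parity $(-1)^L$. This is where (iii) is used. We obtain

$$\tfrac12\,[f(s)v(-s)+f(-s)v(s)]=(-1)^LT^2.$$

Split $f=f_++f_-$ and $v=v_++v_-$, where the subscript $+$ marks the part of parity $(-1)^L$. The last identity becomes

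$$
f_+v_+-f_-v_-=T^2 .\tag{9}
$$

**Couplings.** We define three even functions of $s$,

$$
\mathcal A=\frac{f_-}{s\,v_+},\qquad \mathcal B=\frac{T}{v_+},\qquad \mathcal C=\frac{s\,v_-}{v_+}.\tag{10}
$$

Since $s+\mathcal C=sv/v_+$, Eq. (9) gives

$$\mathcal A+\frac{\mathcal B^2}{s+\mathcal C}=\frac{f_-v+T^2}{s\,v_+v}=\frac{f}{s\,v}=\frac{Z_0}{s}.$$

It remains to check that the functions (10) have the form (8). This is immediate for $L=0$, so let $L\ge1$.

For ${\rm Re}\,s>0$ we have $|v(-s)|<|v(s)|$, so the odd function $v_-/v_+$ is positive real. It vanishes at infinity. Moreover, $v_+$ and $v_-$ have no common zero, because $v(s)$ and $v(-s)$ have none. Hence the zeros $\pm im_k$ of $v_+$ are simple and imaginary, and

$$\frac{v_-}{v_+}=\sum_k\frac{q_k^2\,s}{s^2+m_k^2},\qquad q_k\neq0 .$$

The sum has $\lceil L/2\rceil\le\delta$ terms, one of which has $m_k=0$ when $L$ is odd. This is the required form of $\mathcal C$.

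The degrees and parities in Eq. (10) now imply

$$\mathcal A=\sum_k\frac{a_k}{z+m_k^2},\qquad \mathcal B=\beta+\sum_{m_k>0}\frac{b_k}{z+m_k^2}.$$

By Eq. (9), $\mathcal B^2+\mathcal A\,\mathcal C=f_+/v_+$, which has only simple poles. The double pole at $z=-m_k^2\ne0$ must therefore cancel, which means $b_k^2=a_kq_k^2m_k^2$. Setting $\alpha_k=-b_k/(q_km_k)$ gives $a_k=\alpha_k^2$, as required.

If $m_k=0$, then $a_k=Z_0(0)\,v(0)/v'(0)$. This is non-negative, because all the coefficients of $v$ are positive, so it can be added to $\alpha_0^2$.

We have used at most $\delta$ flavors, plus one for each pair of non-zero imaginary poles. This gives the stated bound on $N$.

**A localized Maxwell term.** A term $\frac c2F_{\mu\nu}^2$ on the brane [22], with $c>0$, replaces $s$ by $s+cs^2$ in the bulk block of Eq. (6). It thus adds $cz$ to $\mathcal C$, and the proofs of (i) and (ii) are unchanged.

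Suppose that $V$ obeys (i) and (ii) but not (iii). As $\rho$ is even and rational, it must decay as $m^{-4l-2}$. Then $Z_0(\infty)=0$, $\deg T=L-2l-1$, and Eq. (9) becomes $f_-v_--f_+v_+=T^2$.

We repeat the construction with the subscripts $+$ and $-$ exchanged in Eq. (10). We have $\deg v_-=L-1$ and $\deg f_+\le L-2$, so $\mathcal A$ still vanishes at infinity and $\mathcal B$ is still bounded. The only change is that $v_+/v_-$ contains an additional term $cs$ with $c>0$, which is supplied by the localized Maxwell term. This completes the proof of Result 1.

### C. Controlling the coefficients of the expansion

We turn to the low-momentum expansion

$$
V(s)=\sum_{n=-2}^{M}\lambda_ns^n+o(s^M),\qquad s\to0^+,\tag{11}
$$

where $M\ge1$ and $s^n$ stands for $(-\partial^2)^{n/2}$. The selection rule concerns large masses, and it turns out to put no restriction on Eq. (11).

**Result 2.** *A list $\lambda_{-2},\dots,\lambda_M$ is the expansion of a unitary kernel if and only if it is the expansion of a model with at most one bulk field.*

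*Suppose that some odd coefficient is non-zero, let $2J-1$ be the smallest such index, and put $c_k=(-1)^k\lambda_{2k}$. Then the list is realized if and only if*

$$
\lambda_{-2}\ge0,\qquad(-1)^J\lambda_{2J-1}>0,\qquad (c_{i+k+1})_{0\le i,k\le\frac{J-2}2}\succ0,\qquad (c_{i+k+2})_{0\le i,k\le\frac{J-3}2}\succ0 .\tag{12}
$$

*Here $\succ0$ means positive definite, and empty matrices impose no condition. The coefficients $\lambda_n$ with $n\ge2J$ are completely free.*

The proof is in Appendix A. The two expansions of Ref. [4] correspond to the simplest cases.

- The bosonic kinetic term has $J=0$. Once $\lambda_{-1}>0$, the coefficients $\lambda_0,\dots,\lambda_M$ can be any real numbers.
- The fermionic interaction has $J=1$. Once $\lambda_1<0$, the coefficients $\lambda_0$ and $\lambda_2,\dots,\lambda_M$ can be any real numbers.

In both cases $M+1$ flavors suffice. The alternation of signs is therefore an effect of using only bulk fields, and is not required by unitarity. For instance, one flavor with $\alpha_0=g=0$ and $\alpha_1=\beta=q_1=m_1=1$ gives

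$$V=\frac{1+s}{1+s+s^2}=1-s^2+s^3-s^5+\dots,$$

where $s^2$ and $s^3$ have the opposite signs to those allowed by bulk fields alone. Prescribing the higher coefficients may, however, shrink the range of momenta in which the truncated series is accurate.

## IV. Long-range interactions with arbitrary exponent

For $0<\gamma<2$, the kernel

$$s^{-\gamma}=\frac2\pi\sin\frac{\pi\gamma}2\int_0^\infty\frac{m^{1-\gamma}\,dm}{s^2+m^2}$$

is unitary. For $\gamma<d$ it gives a static potential proportional to $1/r^{d-\gamma}$. The case $\gamma=1$ is a single bulk field. By Result 1, no finite model gives the other exponents exactly, so we ask how well $N$ flavors can do on a range $R>1$ of scales. Define

$$
\mathcal E_N(\gamma,R)=\inf_V\ \max_{1/R\le s\le1}\big|s^\gamma V(s)-1\big| .\tag{13}
$$

The infimum runs over all models (1) with $N$ auxiliary flavors and a non-attractive contact term, $g\ge0$. The numbers of brane and bulk fields, the charges and the Thirring couplings are otherwise unrestricted.

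We compare this with a classical quantity. For $0<\nu<1$, let

$$\epsilon_n(\nu,R)=\min_\Phi\ \max_{1\le t\le R}|t^\nu\Phi(t)-1|,$$

where $\Phi$ is a rational function with numerator of degree at most $n-1$ and denominator of degree at most $n$.

**Result 3.** *Let $0<\gamma<2$, $\gamma\ne1$, and let $\nu$ be the fractional part of $\gamma$. Then*

$$\mathcal E_N(\gamma,R)=\epsilon_{N+1}(\nu,R),$$

*and the optimum is attained with one bulk field. If no bulk field is allowed, the optimum is $\epsilon_{N+1}(\gamma/2,R^2)$.*

The statement does not follow from counting degrees, since a model with $N$ flavors can have $2N$ non-zero poles. We must show that the additional poles never help.

Write $\epsilon_*=\epsilon_{N+1}(\nu,R)$. Appendix B shows that there is a function

$$
h(t)=h_0+h_1t+\sum_{i=1}^N\frac{w_i\,t}{t+\tau_i},\qquad h_0,h_1,w_i,\tau_i>0,\tag{14}
$$

with $|t^{-\nu}h-1|\le\epsilon_*$ on $[1,R]$. Moreover, $t^{-\nu}h-1$ takes the values $+\epsilon_*,-\epsilon_*,\dots,+\epsilon_*$ at $2N+3$ successive points of that interval.

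### A. The optimal model

Take $V=h(1/s)$ if $\gamma<1$, and $V=h(1/s)/s$ if $\gamma>1$. The contact terms are $h_0$ and $0$ respectively, and

$$Z=h_1+\sum_i\frac{w_is}{1+\tau_is}\qquad\text{or}\qquad Z=h_0+\frac{h_1}s+\sum_i\frac{w_i}{1+\tau_is}.$$

Both functions are positive real, have $N$ non-zero poles, and have a positive limit at infinity. Result 1 applies with $l=0$ and gives a model with one bulk field and at most $N$ flavors. Hence $\mathcal E_N\le\epsilon_*$.

### B. No model does better

Suppose that some model with $N$ flavors has error smaller than $\epsilon_*$. Put $t=1/s$ and

$$F(t)=t^{-\lfloor\gamma\rfloor}\,V(1/t)-h(t)+\eta t^2+\eta' .$$

For $\eta=\eta'=0$, $F$ has signs $-,+,\dots,-$ at the $2N+3$ points above. These signs persist for small $\eta>0$ and small $\eta'$. Since $V\ge0$ and $h=O(t)$, we also have $F\to+\infty$ as $t\to\infty$.

The rational function $F$ has finitely many critical values, so we can choose $\eta'$ to make all its zeros simple. There are then $N+2$ distinct positive zeros $t_i$ with $F'(t_i)>0$.

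By Eqs. (2) and (3), $F(t)=\min_{x_0=1}x^T\mathcal N(t)x$, where

$$\mathcal N(t)=\mathcal N_0+t\,\mathcal N_1+t^2\mathcal N_2+\lfloor\gamma\rfloor\frac\kappa t-h(t)\,\Pi .$$

The matrices $\mathcal N_0,\mathcal N_1,\mathcal N_2$ are constant and symmetric, and $\Pi$ projects on the component $x_0$. The matrix $\kappa$ is positive semidefinite because $g\ge0$.

Let $x^{(i)}$ be the minimizer at $t_i$. Stationarity and $F(t_i)=0$ give $\mathcal N(t_i)x^{(i)}=0$. Also, $F'(t_i)=x^{(i)T}\mathcal N'(t_i)x^{(i)}$. Denote by $\mathcal N[t_i,t_k]$ the divided difference $[\mathcal N(t_i)-\mathcal N(t_k)]/(t_i-t_k)$, understood as the derivative when $i=k$. Then

$$
x^{(i)T}\,\mathcal N[t_i,t_k]\,x^{(k)}=\delta_{ik}F'(t_i).\tag{15}
$$

The $N+2$ vectors $x^{(i)}$ lie in $\mathbb R^{N+1}$, so $\sum_iu_ix^{(i)}=0$ for some real $u_i$, not all zero. The components $x_0=1$ give in particular $\sum_iu_i=0$.

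Multiply Eq. (15) by $u_iu_k$ and sum over $i$ and $k$. The polynomial part of $\mathcal N$ has divided difference $\mathcal N_1+(t_i+t_k)\mathcal N_2$, and its contribution vanishes by the linear relation. So does that of the term $h_1t$. With $X=\sum_iu_ix^{(i)}/t_i$, we are left with

$$
\sum_iu_i^2F'(t_i)=-\lfloor\gamma\rfloor\,X^T\kappa X-\sum_{k=1}^Nw_k\tau_k\Big(\sum_i\frac{u_i}{t_i+\tau_k}\Big)^2 .
$$

The left side is positive and the right side is not. This contradiction proves that $\mathcal E_N=\epsilon_*$.

Without bulk fields, $\Gamma=0$ and $\mathcal K$ is linear in $t=1/s^2$. The target is then $t^{\gamma/2}$ on $[1,R^2]$, and the argument for $\gamma<1$ applies in this variable. The optimum is attained by $V=h(1/s^2)$, with $h$ built for $\nu=\gamma/2$ and the range $R^2$. This kernel has $N$ massive atoms, and so needs $N$ flavors and no bulk field. This completes the proof of Result 3.

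### C. Number of flavors

Let $K$ be the complete elliptic integral of the first kind, as a function of the modulus, and define

$$\Omega_R=\pi\,\frac{K(\sqrt{1-1/R})}{K(1/\sqrt R)},\qquad\zeta_n=e^{-2\pi^2n/\Omega_R}.$$

One has $\Omega_R\le\ln16R$, and $\Omega_R\sim\ln R$ at large $R$. In Appendix B we obtain

$$
\zeta_n\sin\pi\nu\ \le\ \epsilon_n(\nu,R)\ \le\ \frac{8\zeta_n}{(1-2\zeta_n)^2},\tag{16}
$$

where the upper bound holds for $2\zeta_n<1$. The least number $N_{\min}$ of flavors that achieves a relative error $\epsilon<1$ therefore satisfies

$$
\frac{\Omega_R}{2\pi^2}\ln\frac{\sin\pi\nu}{\epsilon}\ \le\ N_{\min}+1\ \le\ \left\lceil\frac{\Omega_R}{2\pi^2}\ln\frac{12}{\epsilon}\right\rceil .\tag{17}
$$

For example, the upper bound shows that four flavors give any exponent $0<\gamma<2$ to 1% over four decades of momentum.

Without bulk fields, $\Omega_R$ is replaced by $\Omega_{R^2}\sim2\ln R$. For $R\to\infty$ and $\epsilon\to0$, the first bulk field thus halves the number of flavors. Further bulk fields bring no additional gain.

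## V. Experimental implementations

We comment only on the field content. For $d=1$, the models of Section III B consist of Schwinger chains that share one two-dimensional gauge field. The charges found there are real numbers, whereas simulators usually provide integer charges. The latter are sufficient if Thirring couplings can be tuned.

To see this, use $y_k'=\alpha_k+m_ky_k$ as the variable in Eq. (4) when $m_k>0$, and $y_k'=y_k$ otherwise. Each brane field then couples to one flavor only, and the bulk field couples to a combination $\beta'+\sum_kq_k'y_k'$. By rescaling the $y_k'$, we can make every non-zero $q_k'$ equal to $|\beta'|$, or to $1$ if $\beta'=0$.

All charges are now $0$ or $\pm1$ in units of the respective gauge couplings. The term $g+|y|^2$ becomes a matrix $\kappa$ with a positive definite auxiliary block, which is a stable choice of Thirring couplings.

## VI. Conclusions

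We have found the exact range of the dimensional mismatch mechanism with one extra dimension. Beyond unitarity, it imposes only two conditions: the kernel must be rational in $\sqrt{-\partial^2}$, and its spectral density must obey the $m^{-4l}$ rule. A localized Maxwell term removes the second condition. Neither condition restricts any finite set of low-momentum coefficients, so that unitarity is the only constraint on the expansions of Ref. [4], in every dimension $d$. Non-integer power laws can be approximated with an error exponentially small in $N$, and we have determined the optimal error.

Some cases are not covered. Gauge fields with two extra dimensions give a cutoff-dependent logarithm [4,7], and Results 1 and 3 do not include them. Result 3 measures the error in momentum space and excludes attractive contact terms. Finally, all the mediating fields were given the same velocity. With different velocities the kernel depends separately on frequency and momentum, and its classification remains open.

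## Appendix A: Expansions allowed by unitarity

**Necessity.** Let $V$ be unitary and have the expansion (11). Dominated convergence gives $\lambda_{-2}=\mu(\{0\})\ge0$. Define

$$I_k(s)=\int_{m>0}\frac{d\mu(m)}{m^{2k}(s^2+m^2)} .$$

If $I_k(0)$ is finite, then $I_k(s)=I_k(0)-s^2I_{k+1}(s)$. Hence, if $I_k(0)<\infty$ for all $k<n$,

$$
V=\frac{\lambda_{-2}}{s^2}+g+\sum_{k<n}(-1)^kI_k(0)\,s^{2k}+(-1)^ns^{2n}I_n(s).\tag{A1}
$$

Moreover, $s^2I_n(s)\to0$ as $s\to0$, again by dominated convergence. Comparison with Eq. (11) gives

$$c_k=I_k(0)\quad(1\le k<n),\qquad (-1)^n\lambda_{2n-1}=\lim_{s\to0}sI_n(s)\ge0,$$

provided $2n-1\le M$. If this limit vanishes and $2n\le M$, then $I_n(s)$ stays bounded. Monotone convergence gives $I_n(0)<\infty$, and we can pass from $n$ to $n+1$.

If an odd coefficient is non-zero, the induction stops at $n=J$, with $(-1)^J\lambda_{2J-1}>0$ and $I_J(0)=\infty$. In particular, $\mu$ has infinite support. The numbers $c_1,\dots,c_{J-1}$ are the moments of orders $0,\dots,J-2$ of the measure $m^{-4}d\mu$ on $m>0$, in the variable $m^{-2}$. Their Hankel matrices are therefore positive definite, which proves (12).

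**Lists with no odd term.** In this case $I_k(0)$ is finite for $2k\le M$. By Richter's theorem [23], finitely many integrals against a positive measure can be reproduced by a positive measure with finitely many atoms. We replace the part of $\mu$ on $m>0$ by such a measure with the same $I_k(0)$. The new kernel has the same expansion and is rational with $\rho\equiv0$, so Result 1 applies.

**Sufficiency of (12).** We first match the coefficients through order $2J-1$. For $a>0$, take the density

$$\rho_a(m)=|\lambda_{2J-1}|\,\frac{m^{2J}}{(1+m^2/a^2)^J},\qquad V_a(s)=\frac2\pi\int_0^\infty\frac{\rho_a(m)\,dm}{s^2+m^2}.$$

By partial fractions, $sV_a$ is rational and bounded at infinity. Its only possible pole is at $s=-a$, and has order at most $J$. For this measure,

$$I_k(0)=O(a^{2J-2k-1})\quad(k<J),\qquad sI_J(s)\to|\lambda_{2J-1}| .$$

By Eq. (A1), the first non-zero odd coefficient of $V_a$ is $\lambda_{2J-1}$.

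For small $a$, the numbers $c_k-I_k(0)$, with $1\le k<J$, still have positive definite Hankel matrices. Such a sequence is an interior point of the cone of truncated Stieltjes moments, and is represented by finitely many atoms in $(0,\infty)$ [23]. We fix such an $a$ and add these atoms to $V_a$. We also add $\lambda_{-2}/s^2$ and, if $J\ge1$, a constant that adjusts $\lambda_0$. The result is a rational unitary kernel $V_1$, with density $\rho_a$, that has the prescribed coefficients through order $2J-1$.

To fix the other $M'=M-2J+1$ coefficients, we add

$$V_2(s)=\frac{s^{2J-1}}{(1+s/a)^{2J}}\sum_{n=1}^{M'}a_nu^n,\qquad u=\frac{s}{1+s/\eta},\qquad 0<\eta\le1 .$$

The desired expansion determines the Taylor coefficients $b_1,\dots,b_{M'}$ in $s$ of the sum, independently of $\eta$. Substituting $s=u/(1-u/\eta)$ gives

$$a_n=\sum_{i=1}^n\binom{n-1}{i-1}b_i\,\eta^{i-n}=O(\eta^{1-n}).$$

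Since $|u|\le\eta$ for ${\rm Re}\,s\ge0$, the sum is uniformly $O(\eta)$ there. For small $\eta$ we thus have $|sV_2|\le\rho_a(m)/2$ at $s=im$.

The function $s(V_a+V_2)$ is bounded and analytic in the closed right half-plane, and its real part is at least $\rho_a/2$ on the boundary. It is therefore positive real, and its density has a positive limit at infinity. Hence $V_1+V_2$ satisfies (i)–(iii), and Result 1 gives the model. For $J\le1$ no massive atoms are needed, and the kernel has at most $M+1$ non-zero poles.

## Appendix B: Rational approximation of a power law

**The function $h$.** Let $\Phi=\Phi_1/\Phi_2$, in lowest terms, attain $\epsilon_n=\epsilon_n(\nu,R)$. Clearly $0<\epsilon_n<1$. Let $\Delta$ be the largest integer such that $\deg\Phi_1\le n-1-\Delta$ and $\deg\Phi_2\le n-\Delta$.

By the alternation theorem [24], $1-t^\nu\Phi$ takes the values $\pm\epsilon_n$ alternately at $2n+1-\Delta$ or more points. Thus $\Phi_2-t^\nu\Phi_1$ has at least $2n-\Delta$ positive zeros. Descartes' rule of signs, which holds for real exponents, allows at most $2n-2\Delta$. Hence $\Delta=0$, and there are exactly $2n$ zeros $t_i$, which separate the $2n+1$ extremal points.

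So $\Phi$ interpolates, at $2n$ points, the Markov function

$$t^{-\nu}=\frac{\sin\pi\nu}\pi\int_0^\infty\frac{\tau^{-\nu}d\tau}{t+\tau}.$$

We use two known properties of such interpolants, which go back to Gonchar (see Section 2.1 of Ref. [17]). First, $\Phi$ has $n$ simple negative poles with positive residues. Second, with $\omega(t)=\prod_i(t-t_i)$, for $t>0$,

$$
t^{-\nu}-\Phi(t)=\omega(t)\min_{\deg G\le n}\frac{\sin\pi\nu}{\pi\,G(t)^2}\int_0^\infty\frac{G(-\tau)^2}{\omega(-\tau)}\,\frac{\tau^{-\nu}d\tau}{t+\tau},\tag{B1}
$$

where $G$ runs over real polynomials.

The error has the sign of $\omega$, so the extremal values of $1-t^\nu\Phi$ are $+\epsilon_n,-\epsilon_n,\dots,+\epsilon_n$. The function $h=(1-\epsilon_n^2)/\Phi$ then satisfies $|t^{-\nu}h-1|\le\epsilon_n$, with the same sequence of extremal values.

The $n-1$ zeros of $\Phi$ lie between its poles, and $\Phi'<0$ at each of them. Thus $h$ has $n-1$ simple negative poles with negative residues. It is positive at $t=0$ and grows linearly with positive slope. For $n=N+1$ this is the form (14).

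**The bounds (16).** The upper bound is the a priori estimate in Section 2.1 of Ref. [17], applied to the intervals $(-\infty,0]$ and $[1,R]$.

For the lower bound, put $t=y^2$, $\tau=x^2$ and $y_i=\sqrt{t_i}$, and define

$$B(y)=\prod_i\frac{y-y_i}{y+y_i},\qquad H(y)=\frac{G(y^2)}{\prod_i(y+y_i)},$$

where $G$ is the minimizer in Eq. (B1). That equation becomes

$$t^{-\nu}-\Phi(t)=\frac{B(y)\sin\pi\nu}{y\,H(y)^2}\int_{-\infty}^\infty|H(ix)|^2\,|x|^{1-2\nu}\,\frac{y\,dx}{\pi(y^2+x^2)} .$$

The last factor is the Poisson measure of the right half-plane, where $H$ is bounded and analytic. The Poisson average of $\ln|x|$ is $\ln y$, and that of $\ln|H(ix)|$ is at least $\ln|H(y)|$. By Jensen's inequality, the integral is at least $H(y)^2y^{1-2\nu}$. Therefore

$$|1-t^\nu\Phi(t)|\ge|B(\sqrt t)|\,\sin\pi\nu .$$

Finally, we use Gonchar's lower bound on Zolotarev numbers (see Section 3 of Ref. [18]). It states that every rational function $B$ of degree at most $2n$ satisfies

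$$\frac{\max_{[1,\sqrt R]}|B|}{\min_{[-\sqrt R,-1]}|B|}\ge\zeta_n^2 .$$

Since $B(-y)=1/B(y)$, we get $\max_{[1,\sqrt R]}|B|\ge\zeta_n$. This proves the lower bound in Eq. (16).
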